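# Ground states of slowly-moving extreme black holes in four dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We quantize $N$ slowly-moving extreme Reissner-Nordström black holes of arbitrary masses in four spacetime dimensions, in the near-horizon limit. All two-, three- and four-body interactions are retained. A single choice of gauge produces the Hamiltonian of de Alfaro, Fubini and Furlan (DFF) exactly. In the bosonic theory it has a discrete spectrum and a unique vacuum. In the supersymmetric theory we prove that the supercharge needs no boundary condition at the singularities of moduli space, and we count its ground states for every $N$. They all have fermion number $N-1$, and there are $(N-1)!\binom{k+N-2}{N-2}$ of them with spin $(N-1)/2+k$. We also count the ground states of identical black holes.

## I. Introduction

Extreme black holes at low velocities follow geodesics on their moduli space, whose metric was computed by Ferrell and Eardley [1]. Near the horizon this motion is conformally invariant [2,3], and the Hamiltonian $H$ has no ground state. The remedy of DFF [4] is to work with

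$$L_0=\frac1{2\omega}(H+\omega^2K),\tag{1}$$

where $K$ generates special conformal transformations and $\omega>0$ is a scale.

For a probe near one black hole, $L_0$ generates global time on $AdS_2$ [5]. Siopsis [6] argued that for many black holes, too, (1) results from a choice of gauge, one which avoids an obstruction at the singularities of moduli space. That argument keeps only the most singular interactions and omits the fermions. It does not determine the ground states. The potential $K$ keeps the black holes from coinciding, but it does not control the singularities where groups of them move apart, which lie at finite distance.

In five dimensions the supersymmetric ground states (chiral primaries) were counted for two and three black holes [7,8]. The four-dimensional model was constructed by Maloney, Spradlin and Strominger [3], who raised the question of its bound states. Fixed-point formulas for the index of models of this type have appeared recently [9,10], and Ref. [10] also solves two-center models and shows that the index can depend on boundary conditions. The formulas sum over regular collinear solutions of deformed equilibrium equations. For the mutually local charges considered here these equations reduce to $dK=0$, which has no solution. The answer is therefore decided at the singularities.

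Here we take the action of [3] as the definition of the system and prove the following for all $N\ge2$ and all positive masses.

1. The DFF Hamiltonian of the full bosonic system follows exactly from one gauge condition. With Friedrichs boundary conditions its spectrum is discrete, and its unique ground state is $e^{-\omega K}$, with $L_0=3(N-1)/4$.
2. In the supersymmetric system the minimal and maximal closed extensions of the DFF supercharge coincide.
3. All chiral primaries have fermion number $N-1$, and their generating function is

$$Z_N(\zeta)=\mathrm{Tr}\,\zeta^{2J}=(N-1)!\left(\frac{\zeta}{1-\zeta^2}\right)^{N-1},\tag{2}$$

where $J$ is the angular momentum about an axis.

The main result is (2). We know of no earlier count in four dimensions for $N\ge3$.

Section II bounds the metric and describes its singularities. In Section III we fix the gauge and find the bosonic vacuum. Section IV sets up the supersymmetric theory, and Section V derives (2). Identical black holes are treated in Section VI, and we conclude in Section VII.

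## II. Moduli space of extreme black holes

### A. The kinetic energy

Identify $\mathbf R^3$ with the imaginary quaternions, with units $e_i$, and let $\langle\,,\rangle$ be the Euclidean product of quaternions. The moduli space $M_N$ consists of distinct positions $x_1,\dots,x_N$ modulo translations. Set

$$n=N-1,\quad r_A=|x-x_A|,\quad r_{AB}=|x_A-x_B|,\quad \psi_A=\frac{m_A}{r_A},\quad\psi=\sum_A\psi_A .$$

The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of the positions.

Each black hole has a velocity $v_A$ and an auxiliary scalar $b_A$, which we combine into $q_A=b_A+v_A$. The bosonic Lagrangian of [3], Eqs. (3.19)–(3.21), is $\frac12G(q)$, where

$$G(q)=\sum_{A,B}\langle e_iq_A,e_jq_B\rangle\,\partial_{Ai}\partial_{Bj}L,\qquad L=-\frac1{16\pi}\int d^3x\,\psi^4 .\tag{3}$$

The integral is regulated by deleting small balls about the $x_A$, and its divergent part drops out of $G$. The form $G$ depends only on the differences $q_{AB}=q_A-q_B$, and its coefficients are homogeneous of degree $-3$. It is invariant under rotations and under right multiplication of the $q_A$ by a unit quaternion. Setting $b=0$ gives the Ferrell-Eardley metric, while eliminating $b$ gives its supersymmetric correction. We write $g$ for either one.

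For two black holes, $G=\mu_{12}|q_{12}|^2/r_{12}^3$, where $\mu_{AB}=m_Am_B(m_A^2+m_B^2)$. For any $N$, the vector field $X=\sum_Ax_A\cdot\partial_A$ obeys [3]

$$(X+1)L=-\tfrac12K,\qquad K=2\sum_{A<B}\frac{\mu_{AB}}{r_{AB}} .$$

Rotational invariance gives $\sum_Ae_ix_A\partial_{Ai}L=-XL$. Differentiating this and using $\bar e_je_ie_j=-e_i$, we find

$$G(X,q)=v\cdot\partial\,(X+1)L=-\tfrac12\,v\cdot\partial K .\tag{4}$$

Since $b$ does not appear, $g(X,\cdot)=-\frac12dK$ for both choices of $g$.

### B. Bounds on the metric

The three- and four-body terms in (3) have no obvious sign. We control them by showing that

$$\frac{G_2}{N-1}\le G\lesssim G_2,\qquad G_2(q)=\sum_{A<B}\frac{\mu_{AB}|q_{AB}|^2}{r_{AB}^3}.\tag{5}$$

Put $\nabla=e_i\partial_i$, $\sigma_{ij}=\bar e_ie_j-\delta_{ij}$ and $W=\sum_A(\nabla\psi_A)q_A$. Eliminate the terms $A=B$ in (3) by translation invariance and differentiate under the integral. This gives

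$$G(q)=\frac3{4\pi}\int d^3x\,\mathcal G,\qquad \mathcal G=\psi^2\Big(\sum_A|q_A|^2\partial_i\psi\,\partial_i\psi_A-|W|^2\Big),$$

again with the balls deleted. For $b=0$ this is the form obtained in [1].

For a quaternion-valued function $h$ define

$$|Ph|^2=\sum_i|\partial_ih|^2-\tfrac13|\nabla h|^2\ge0,\qquad T=\nabla(\psi^3h)-3\psi^2W .$$

Here $P$ is the twistor operator. Write $T=\psi^3\nabla h+3\psi^2\sum_A(\nabla\psi_A)(h-q_A)$, expand $|T|^2$, and use $\Delta\psi_A=0$. Away from the $x_A$ the result is

$$\psi^{-2}|T|^2+9\,\mathcal G=\tfrac32\psi^4|Ph|^2+\partial_iV_i,\tag{6}$$

$$V_i=3\psi^3\sum_A\partial_i\psi_A|h-q_A|^2+\tfrac32\psi^4\langle h,\sigma_{ij}\partial_jh\rangle+6\psi^3\sum_A\partial_j\psi_A\langle q_A,\sigma_{ij}h\rangle .$$

Call $h$ *admissible* if it is $C^1$ with bounded derivative, is smooth outside a finite set, and satisfies $h(x_A)=q_A$ and $\partial h=O(r_A)$.

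For such $h$ the divergence in (6) integrates to zero. On the sphere $r_A=\epsilon$, with normal $\hat n$, we have $h=q_A+O(\epsilon^2)$, and $\psi^p$ is constant up to $O(\epsilon^{2-p})$. The integrals over this sphere of $\hat n_i\partial_i\psi_B$ and $\hat n_i\sigma_{ij}\partial_j\psi_B$ for $B\ne A$, and of $\hat n_i\sigma_{ij}\partial_jh$, vanish by the theorems of Gauss and Stokes. Also $\hat n_i\sigma_{ij}\partial_j\psi_A=0$. Hence the flux of $V$ is $O(\epsilon)$. The flux through a large sphere decays as the inverse radius.

There is an admissible $h$ with $T=0$. Let $h_0$ be smooth, compactly supported and equal to $q_A$ near each $x_A$. The source $3\psi^2W-\nabla(\psi^3h_0)$ is $O(r_A^{-2})$ near $x_A$ and $O(|x|^{-4})$ at infinity. Convolving it with the fundamental solution $-x/(4\pi|x|^3)$ of $\nabla$ gives a function $f$ that is $O(r_A^{-1})$ and $O(|x|^{-2})$, respectively. In all these estimates a derivative lowers the power by one. Then $h=h_0+\psi^{-3}f$ has the required properties, and

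$$G(q)=\min_{h\ \rm admissible}\ \frac1{8\pi}\int d^3x\,\psi^4|Ph|^2 .\tag{7}$$

The minimizer is also admissible for each two-body subsystem. Since $\sum_{A<B}(\psi_A+\psi_B)^4\le(N-1)\psi^4$, the lower bound in (5) follows.

For the upper bound take $h=\sum_Ar_A^{-2}q_A/\sum_Br_B^{-2}$. With $\rho=\min_Ar_A$,

$$|\partial h|\lesssim\sum_{A<B}\frac{\rho\,|q_{AB}|}{\max(r_A,r_B)^2},\qquad \psi^4|\partial h|^2\lesssim\sum_{A<B}\sum_C\frac{|q_{AB}|^2}{r_C^2(r_A+r_{AB})^4}.$$

By rearrangement, the integral of each term is at most its value for $C=A$, namely $4\pi|q_{AB}|^2/(3r_{AB}^3)$. This proves (5).

### C. The singularities

By (4) and homogeneity, $(M_N,g)$ is a cone of dimension $3n$ and radius $\sqrt{2K}$. Its base is singular for $N\ge3$. We will use the following description of a *shell* $0<a\le K\le a'$.

By (5), the functions $u_{AB}=r_{AB}^{-1/2}$ have bounded gradients. On a shell they are bounded. A limit point $u^0$ of their values divides the black holes into $N'$ clusters, with $A$ and $B$ together when $u^0_{AB}>0$. Since $K\ge a$, we have $N'<N$.

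For $u$ near $u^0$, distances within a cluster stay in a compact subset of $(0,\infty)$, and the other distances are large. Choose a representative of each cluster, and let $z\in\mathbf R^{3(N-N')}$ be the positions of the other black holes relative to their representatives. Then (5) gives

$$G\asymp|q_z|^2+G^{(N')},\tag{8}$$

where $G^{(N')}$ is the kinetic form of the representatives. By compactness, a shell is covered by finitely many such *product regions*. It has a subordinate partition of unity made of smooth functions of $u$, whose gradients are bounded.

## III. Gauge fixing and the bosonic vacuum

Promote $t$ to a dynamical variable, so that the action $\int g(\dot x,\dot x)/(2\dot t)$ is invariant under reparametrizations. Apply to all the moduli at once the transformation

$$t=\omega^{-1}\tan\omega\tau,\qquad x_A=\cos^2(\omega\tau)\,\tilde x_A .$$

This is the familiar map between free and oscillator motion [4,11]. Homogeneity and (4) give

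$$\frac{g_x(\dot x,\dot x)}{2\dot t}=\frac{g_{\tilde x}(\dot{\tilde x},\dot{\tilde x})}{2\dot\tau}-\omega^2K(\tilde x)\,\dot\tau+\big(\omega K(\tilde x)\tan\omega\tau\big)^{\cdot}.$$

Dropping the total derivative, the constraint is $p_\tau+H+\omega^2K=0$. The gauge that equates $\tau$ with the parameter has unit Faddeev-Popov determinant, and its Hamiltonian is $2\omega L_0$. Unlike the pairwise conditions of [6], it involves no approximation within the model.

The new action is regular for all real $\tau$, whereas $t$ covers only $|\tau|<\pi/2\omega$. In this formulation the obstruction in the $t$ gauge is the edge of that interval. Successive intervals are related by $e^{-2\pi iL_0}$.

Now let $H=-\frac12\Delta_g$, and define $L_0$ by the Friedrichs extension from $C_c^\infty(M_N)$. Discreteness of the spectrum follows from

$$\int r_{\max}|f|^2\lesssim\int|df|^2,\qquad r_{\max}=\max_{A<B}r_{AB},\quad f\in C_c^\infty(M_N).\tag{9}$$

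We prove (9) by induction on $N$. In a product region, either $r_{\max}$ is bounded or it is comparable to the diameter of the set of representatives. By (8) and the partition of unity, the left side of (9) over $1\le K\le2$ is therefore bounded by $\int(|df|^2+|f|^2)$ over a slightly larger shell. Rescaling and summing over dyadic shells gives the bound $\int(|df|^2+|f|^2/K)$. The last term is controlled by the radial Hardy inequality on a cone of dimension $3n\ge3$.

Thus the quadratic form of $L_0$ controls $\int(r_{\max}+K)|f|^2$. The sublevel sets of $r_{\max}+K$ are compact, so Rellich's theorem shows that the resolvent is compact.

Since $|dK|^2=2K$ and $\Delta_gK=3n$, the function $\Psi_0=e^{-\omega K}$ solves $L_0\Psi_0=\frac{3n}4\Psi_0$. We must check that it lies in the form domain. By (5) and the matrix-tree theorem,

$$\sqrt{\det g}\lesssim\sum_{\text{spanning trees}}\ \prod_{\text{edges }AB}r_{AB}^{-9/2}.$$

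Using the edges of each tree as coordinates, we see that $(1+K)\Psi_0^2$ is integrable, and that its integral over $r_{\max}>\Lambda$ is $O(\Lambda^{-3/2})$. A cutoff at $r_{\max}\sim\Lambda$ has squared gradient $O(\Lambda)$, so its cost tends to zero, as does that of a cutoff at large $K$. Finally, the form of $L_0-3n/4$ on $f\Psi_0$ equals $\frac1{4\omega}\int|df|^2\Psi_0^2$. As $M_N$ is connected, $\Psi_0$ is the unique ground state.

## IV. Supersymmetric quantization

### A. States and supercharge

Writing $b_A=\dot\theta_A$ and gauging the shifts of $\theta_A$ presents the model of [3] as a reduced sigma model with a hyper-Kähler metric with torsion, namely $G$ [12]. We use the standard quantization of such models [7,8], in which states are $(0,p)$-forms. The degree $p$ is the fermion number, and gauge-invariant states are independent of $\theta$.

Right multiplication by $e_3$ is a complex structure, with holomorphic coordinates $w_A=x_A^1-ix_A^2$ and $\theta_A+iy_A$, where $y_A=x_A^3$. A state may then be regarded as a complex form on $M_N$ modulo the ideal generated by the $dw_A$, with

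$$\bar\partial=\sum_A\big(d\bar w_A\,\partial_{\bar w_A}+dy_A\,\partial_{y_A}\big),\qquad\|\Psi\|^2=\int|\Psi|_G^2\,(\det G)^{1/4}\,d^{3n}x .$$

The determinant is that of the real $4n\times4n$ matrix; compare Eq. (2.15) of [8]. The Hamiltonian is $H=\{\bar\partial,\bar\partial^\dagger\}$, and the DFF supercharge is

$$Q=e^{-\omega K}\bar\partial e^{\omega K}.$$

Let $R$ be the Lie derivative along $\sum_A(w_A\partial_{w_A}-\bar w_A\partial_{\bar w_A})$. Its eigenvalues $s$, which we call *weights*, are integers. The angular momentum is $J=-R-p/2$.

By (4), the adjoint of $\bar\partial K\wedge$ is $-\iota_\xi$, where

$$\xi=\sum_A(2\bar w_A\partial_{\bar w_A}+y_A\partial_{y_A}),\qquad|\bar\partial K|^2=K,\qquad\{\bar\partial,\iota_\xi\}=\mathcal L_X-R .\tag{10}$$

On forms of weight $s$, let $U_\lambda$ be $e^{-s\lambda}$ times the pull-back by $x\mapsto e^\lambda x$. It commutes with $\bar\partial$ and is generated by $\{\bar\partial,\iota_\xi\}$. Homogeneity of $G$ gives

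$$\|U_\lambda\alpha\|^2=e^{\kappa\lambda}\|\alpha\|^2,\qquad\kappa=-(2s+p).\tag{11}$$

Equations (10) and (11) yield $\{Q,Q^\dagger\}=2\omega(L_0-J)$. As in [8], a *chiral primary* is a normalizable solution of $Q\Psi=Q^\dagger\Psi=0$. These are the supersymmetric ground states, and they have $L_0=J$.

### B. Absence of boundary conditions

We show that if $\alpha$ and $\bar\partial\alpha$ are square integrable, then $\alpha$ is a limit of smooth compactly supported forms in the graph norm. Let $\mathcal D$ denote the space of such limits. The proof is by induction on $N$, starting from the trivial case $N=1$, and follows the pattern of Cheeger's analysis of cones [13].

First let $\alpha$ be supported in a shell. By the partition of unity we may assume it is supported in a product region. There the norm is equivalent to the product norm on $\mathbf R^{3(N-N')}\times M_{N'}$, and $\bar\partial$ is the sum of the operators on the factors. After mollification in $z$, $\alpha$ is a smooth function of $z$ with values in the maximal domain on $M_{N'}$. It can be approximated by finite sums of products, and the inductive hypothesis applies to the second factors. Multiplying by a cutoff function of $u$ returns the approximants to $M_N$. So $\alpha\in\mathcal D$.

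Next, a cutoff at $K\sim a$ has gradient $O(K^{-1/2})$. Cutoffs at large $K$ are therefore always harmless, and $\alpha\in\mathcal D$ whenever $K^{-1/2}\alpha$ is also square integrable.

For general $\alpha$, we may assume that it has definite $p$ and $s$ and that $K$ is bounded on its support. Then

$$U_\Lambda\alpha-\alpha=\bar\partial\beta+\gamma,\qquad\beta=\int_0^\Lambda U_\lambda\iota_\xi\alpha\,d\lambda,\quad\gamma=\int_0^\Lambda U_\lambda\iota_\xi\bar\partial\alpha\,d\lambda .$$

This identity shows that $\bar\partial\beta$ and $\bar\partial\gamma$ are square integrable. So are $K^{-1/2}\beta$ and $K^{-1/2}\gamma$, because $|\iota_\xi|\le K^{1/2}$. Hence $\beta,\gamma\in\mathcal D$. Since $\bar\partial\mathcal D\subset\mathcal D$, we get $U_\Lambda\alpha-\alpha\in\mathcal D$.

By (11), the squared norms of $U_\Lambda\alpha$ and $\bar\partial U_\Lambda\alpha$ scale as $e^{\kappa\Lambda}$ and $e^{(\kappa-1)\Lambda}$. As $\kappa$ is an integer, both stay bounded in one of the limits $\Lambda\to\pm\infty$. In that limit $U_\Lambda\alpha\to0$ on compact sets, and hence weakly in the graph norm. The subspace $\mathcal D$ is weakly closed, so $\alpha\in\mathcal D$.

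After a cutoff at large $K$ the factors $e^{\pm\omega K}$ are bounded, so the same conclusion holds for $Q$. In particular, a chiral primary is orthogonal to $Q\beta$ whenever $\beta$ and $Q\beta$ are normalizable.

### C. Separation of the radial variable

Call a form $\eta$ of weight $s$ *basic* if $\iota_\xi\eta=0$ and $U_\lambda\eta=\eta$. Basic forms are determined by their values on $K=1$, which gives them an $L^2$ norm. By (10), $\bar\partial$ preserves them. Let $\mathsf d$ be its maximal closed realization on basic forms, and set $\mathcal H^p_s=\ker\mathsf d\cap\ker\mathsf d^*$.

We claim that the chiral primaries of degree $p$ and weight $s$ are exactly the forms $e^{-\omega K}\alpha$ with $\alpha\in\mathcal H^p_s$ if $\kappa>0$, and that there are none if $\kappa\le0$.

Put $\ell=\ln K$. Any state of this degree and weight is uniquely

$$\Psi=e^{-\omega K}\big(\alpha_1(\ell)+\bar\partial\ell\wedge\alpha_2(\ell)\big),$$

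with $\alpha_1(\ell)$ and $\alpha_2(\ell)$ basic. By (11) and $|\bar\partial\ell|^2=e^{-\ell}$,

$$\|\Psi\|^2=\int\nu\,\big(\|\alpha_1\|^2+\|\alpha_2\|^2\big)\,d\ell,\qquad\nu=\exp(\kappa\ell-2\omega e^\ell).$$

For a chiral primary, the equation $Q\Psi=0$ and the orthogonality just proved give, in the weak sense,

$$\mathsf d\alpha_1=0,\qquad\alpha_1'=\mathsf d\alpha_2,\qquad(\nu\alpha_2)'=\nu\,\mathsf d^*\alpha_1 .$$

Project onto a bounded spectral interval of $\{\mathsf d,\mathsf d^*\}$, on which $\mathsf d$ is a bounded operator. Then

$$\big(\nu\,\mathrm{Re}\langle\alpha_1,\mathsf d\alpha_2\rangle\big)'=\nu\big(\|\mathsf d\alpha_2\|^2+\|\mathsf d^*\alpha_1\|^2\big).$$

The function on the left is integrable on $\mathbf R$ and nondecreasing, so it vanishes. Thus $\alpha_1$ and $\nu\alpha_2$ are constant, and $\mathsf d^*\alpha_1=0$. Normalizability forces $\alpha_2=0$, and it allows $\alpha_1\neq0$ only for $\kappa>0$. The interval was arbitrary, so the claim follows in one direction.

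Conversely, let $\alpha\in\mathcal H^p_s$ and let $F(\ell)$ be smooth with compact support. Then

$$\langle\alpha,F\,\bar\partial\beta\rangle=0\tag{12}$$

whenever $\beta$ and $\bar\partial\beta$ are square integrable on a shell containing the support of $F$ in its interior. Indeed, only the weight-$s$ part of $\beta$ contributes, and the left side equals $\langle\alpha,\mathsf d\int Fe^{\kappa\ell}\beta_1\,d\ell\rangle$. It follows that $e^{-\omega K}\alpha$ is annihilated by $Q^\dagger$.

## V. Counting the ground states

### A. Tree forms

On $\mathbf R^3$ consider the Bochner-Martinelli form

$$\varpi=\frac{2\bar w\,dy-y\,d\bar w}{|x|^3},\qquad\bar\partial\varpi=4\pi\delta^3(x)\,d\bar w\wedge dy .$$

It is familiar from holomorphic-topological field theory, where the cohomology of this complex on configuration spaces has been studied without a norm condition [14]. Away from the origin it is closed and basic, with weight $-1$.

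For $B=2,\dots,N$ choose $a(B)<B$ and $k_B\ge0$. The *tree form*

$$\Upsilon_{a,k}=\bigwedge_{B=2}^N(\partial_w^{k_B}\varpi)(x_B-x_{a(B)})$$

is closed and basic on $M_N$. It has degree $n$ and weight $-n-|k|$, where $|k|=\sum_Bk_B$. Hence $\kappa>0$ and $J=n/2+|k|$.

Call a closed form $\alpha$ *null* if $\int d^nw\wedge\Theta\wedge\alpha=0$ for every smooth, closed, compactly supported $\Theta$. Any local $L^2$ limit of exact forms is null.

No nontrivial combination of tree forms is null. To see this, let $\phi_B$ be a cutoff equal to $1$ on the ball of radius $\eta_B$ and supported in the ball of radius $2\eta_B$, with $\eta_2\gg\eta_3\gg\cdots$. The form

$$\Theta_{a,k}=\bigwedge_{B=2}^N(w^{k_B}\bar\partial\phi_B)(x_B-x_{a(B)})$$

is closed and compactly supported in $M_N$. Pair it with $\Upsilon_{a',k'}$ and integrate over $x_N$ first. By Stokes' theorem only the delta function in $\bar\partial\varpi$ contributes. The result vanishes unless $a'(N)=a(N)$ and $k'_N=k_N$, when it is a nonzero constant. Repeating this for $x_{N-1},\dots,x_2$ shows that the pairing is diagonal with nonzero entries.

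### B. Completeness

Let $M_N(\epsilon)$ be the region where all $r_{AB}>\epsilon$. We prove the following by induction on $N$, adding one black hole at a time.

> Tree forms are square integrable on every $M_N(\epsilon)$. For each $\epsilon>0$ there is $\delta\in(0,\epsilon]$ such that every closed $\alpha\in L^2(M_N(\delta))$, of any degree, is an $L^2(M_N(\epsilon))$ limit of forms $\Upsilon+\bar\partial\beta$. Here $\Upsilon$ is a combination of tree forms, and $\beta,\bar\partial\beta\in L^2(M_N(\epsilon))$.

For $N=1$ the only forms are constants and there is nothing to prove. Let $\delta'$ be the number supplied for $N-1$ and $\epsilon$. Take $\eta$ to be a sufficiently small multiple of $\delta'$, and set $\delta=\eta/2$. Constants may now depend on $\epsilon$ and $\eta$.

*The norm.* Regard $x=x_N$ as a fiber coordinate over the base $M_{N-1}(\delta')$. Let $A(x)<N$ label a nearest black hole, at distance $\rho$. Since $r_{NB}\ge\max(\rho,\frac12r_{A(x)B})$, Eq. (5) gives

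$$G\asymp G^{(N-1)}+\rho^{-3}|q_N-q_{A(x)}|^2 .$$

Let $\vartheta$ stand for the pair $d\bar w,dy$ of the variable $x-x_{A(x)}$. Split a form as $\gamma=\gamma_0+\vartheta\gamma_1+\vartheta^2\gamma_2$, where the $\gamma_j$ are forms on the base depending on $x$. Then

$$\|\gamma\|^2\asymp\int_{\rm base}\int d^3x\,\sum_{j=0}^2\rho^{3j-3}|\gamma_j|^2 .\tag{13}$$

By (5) and Cauchy's estimates, $|\partial_w^k\varpi(x-x_A)|_G\lesssim C^kk!\,r_{NA}^{-k-1/2}$. Since $\int_{\rho>\epsilon}\rho^{-4-2k}d^3x\lesssim\epsilon^{-2k}$, wedging with this form is bounded:

$$\|\partial_w^k\varpi(x-x_A)\wedge\beta\|_{M_N(\epsilon)}\lesssim(C/\epsilon)^kk!\,\|\beta\|_{M_{N-1}(\epsilon)} .\tag{14}$$

In particular, tree forms are square integrable.

*A homotopy operator.* Define

$$(E\gamma)(x)=c\int_{x'}dw'\wedge\varpi(x-x')\wedge\gamma(x').$$

The constant $c$ is chosen so that Koppelman's formula $\gamma=\bar\partial E\gamma+E\bar\partial\gamma$ holds for forms with compact support in $x$. This formula is just the equation for $\bar\partial\varpi$.

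We show that $E$ is bounded in the norm (13) on the region $\rho\ge\eta$. The differentials in $\varpi(x-x')$ split as $\vartheta-\vartheta'$ plus the differentials of $x_{A(x)}-x_{A(x')}$. The latter are base forms, of norm $\lesssim(\rho'+|x-x'|)^{3/2}$. Acting between the normalized components $\rho^{(3j-3)/2}\gamma_j$, the kernel of $E$ is therefore bounded by a sum of

$$\rho^{-3/2}|x-x'|^{-2},\qquad|x-x'|^{-2}\rho'^{-3/2},\qquad\rho^{-3/2}|x-x'|^{-1/2}\rho'^{-3/2}.$$

On $\rho\ge\eta$ the function $\rho^{-3/2}$ lies in $L^3$ and in $L^{12/5}$, uniformly in the base point. The inequalities of Hölder and Hardy-Littlewood-Sobolev then show that all three kernels are bounded on $L^2(\mathbf R^3)$.

Koppelman's formula extends to all $\gamma$ supported in $\rho\ge\eta$ for which $\gamma$ and $\bar\partial\gamma$ are square integrable. Indeed, cut off at $|x'|\sim\Lambda$. Locally in $x$ and in the base, the extra term is bounded by $\Lambda^{-3}\int_{|x'|\sim\Lambda}|\gamma|\,d^3x'$. By Cauchy-Schwarz this is bounded by the part of the norm of $\gamma$ at $|x'|\sim\Lambda$, which tends to zero.

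*Reduction to sources near the other black holes.* Let $\phi_A=\phi(x-x_A)$ be cutoffs with radii $\eta$ and $2\eta$. Put

$$\gamma=\Big(1-\sum_{A<N}\phi_A\Big)\alpha,\qquad f_A=\bar\partial\phi_A\wedge\alpha .$$

Each $f_A$ is closed, square integrable and supported where $|x-x_A|\le2\eta$. On $M_N(\epsilon)$ we obtain

$$\alpha=\bar\partial E\gamma-\sum_{A<N}Ef_A .\tag{15}$$

*Multipole expansion.* Fix $A$ and measure $x$ and $x'$ from $x_A$, so that $|x'|\le2\eta\ll\epsilon<|x|$. Treat $w,\bar w,y$ as independent complex variables. In the path

$$\varpi(w-w',\ \bar w-\lambda\bar w',\ y-\lambda y'),\qquad0\le\lambda\le1,$$

the denominator stays comparable to $|x|^3$. The Poincaré homotopy along this path gives

$$\varpi(x-x')=\varpi(w-w',\bar w,y)+\bar\partial\chi,$$

where $\chi$ is a function with $|\chi|\lesssim|x'|/|x|^2$. Expanding the first term in $w'$, and using $\bar\partial f_A=0$, we find up to signs

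$$Ef_A=\sum_{k\ge0}\partial_w^k\varpi(x-x_A)\wedge\alpha_{A,k}+\bar\partial\Big(c\int dw'\wedge\chi f_A\Big),\qquad\alpha_{A,k}=\frac c{k!}\int w'^k\,dw'\wedge f_A .$$

The $\alpha_{A,k}$ are closed forms on $M_{N-1}(\delta')$, with norms $\lesssim(2\eta)^k/k!$. By (14), the series converges in $L^2(M_N(\epsilon))$ once $2C\eta<\epsilon$. The primitive in the last term is square integrable by (13).

Now truncate the series and apply the inductive hypothesis to each $\alpha_{A,k}$. Wedging with $\partial_w^k\varpi(x-x_A)$ is bounded by (14). It takes tree forms to tree forms and exact forms to exact forms. Together with (15), this completes the induction.

### C. The count

Every shell lies in some $M_N(\epsilon)$, so tree forms have finite norm as basic forms. Let $\Pi$ be the orthogonal projection onto $\mathcal H^p_s$. The difference $\Upsilon-\Pi\Upsilon$ lies in the closure of the image of $\mathsf d$, and so is null. By Section V A, the forms $\Pi\Upsilon_{a,k}$ are linearly independent.

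Conversely, suppose $\kappa>0$ and $\alpha\in\mathcal H^p_s$ is orthogonal to all the $\Pi\Upsilon_{a,k}$ of its degree and weight. Since $K$ is bounded on $M_N(\delta)$ and $\kappa>0$, $\alpha$ is square integrable there. Choose $F\ge0$ as in (12), not identically zero and supported in a shell inside $M_N(\epsilon)$. Then $F\alpha$ is orthogonal to every tree form and, by (12), to every $\bar\partial\beta$. Completeness gives $\langle\alpha,F\alpha\rangle=0$, so $\alpha=0$.

The states $e^{-\omega K}\Pi\Upsilon_{a,k}$ therefore form a basis of chiral primaries in each sector. All have $p=N-1$. There are $(N-1)!$ choices of $a$, and $\binom{k+N-2}{N-2}$ ways of distributing $k$ derivatives among the $N-1$ factors. This proves (2).

On every chiral primary, the operator $e^{-2\pi iL_0}$ that relates successive intervals of the $t$ gauge equals $(-1)^{N-1}$.

## VI. Identical black holes

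For equal masses, $S_N$ acts on forms by relabeling. Let $\mathcal B_k$ be the space of chiral primaries with $J=n/2+k$. By Section V it is the span of the tree forms with $k$ derivatives, for all labelings, modulo null forms.

The operators $\partial_{w_A}$ preserve null forms. They sum to zero, so they span the standard representation $V$ of $S_N$. Differentiation maps $\mathrm{Sym}^kV\otimes\mathcal B_0$ onto $\mathcal B_k$, and the dimensions agree. Hence $\mathcal B_k\cong\mathrm{Sym}^kV\otimes\mathcal B_0$.

The forms $\varpi_{AB}=\varpi(x_A-x_B)$ are symmetric in $A,B$ and anticommute. For $N=3$, the three products $\varpi_{12}\varpi_{23}$, $\varpi_{23}\varpi_{31}$ and $\varpi_{31}\varpi_{12}$ transform as the sign representation plus the standard one. They span the two-dimensional space $\mathcal B_0$, so the kernel is the only invariant line. Thus their sum is null. It stays null after pull-back to $M_N$ and multiplication by closed forms.

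These are Arnold's relations for the cohomology of the configuration space of $N$ points in the plane [15]. The top degree of that ring has dimension $(N-1)!$, so it is isomorphic to $\mathcal B_0$. As a representation it is the sign representation times the representation induced from a faithful character of $\mathbf Z_N$ [16].

Frobenius reciprocity now gives the generating functions of symmetric ($+$) and antisymmetric ($-$) states:

$$Z_N^\pm(\zeta)=\frac{\zeta^{N-1}(1-\zeta^2)}{N}\sum_{d\mid N}\frac{(\mp1)^{N-N/d}\,\mu(d)}{(1-\zeta^{2d})^{N/d}},$$

where $\mu(d)$ is the Möbius function. Which of the two is physical depends on the statistics assigned to the fermionic vacuum. For $N=2$ they select even and odd $k$, respectively.

## VII. Conclusions

In four dimensions the DFF gauge can be imposed exactly on any number of slowly-moving extreme black holes, and the ground states of the resulting theory can be counted. The bosonic theory has one vacuum. The supersymmetric theory needs no boundary condition on its supercharge, and its chiral primaries are counted by (2). Equation (2) says that $Z_N=(N-1)!\,Z_2^{N-1}$, which for $N=3$ has the form found in five dimensions in [8].

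The count used only Hermiticity, homogeneity, rotational invariance, the relation (4) and the equivalence $G\asymp G_2$. It therefore survives any correction to the many-body terms of [3] that preserves these properties.

We have not determined the spectrum of $L_0$ on non-BPS states of the supersymmetric theory. Nor have we treated mutually nonlocal charges, for which the complex is twisted by monopole bundles. In that case one could compare the contribution of the singularities with the fixed-point formulas of [9,10].
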